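\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\CC{{\mathbb C}}
\def\FF{{\mathbb F}}
\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\def\eps{\varepsilon}
\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\cyc}{Cyc}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\supp}{Supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title{On Association Schemes of Prime Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is proved that an association scheme of prime degree $p$ and valency $k$ is cyclotomic,
and is determined up to isomorphism by its intersection numbers, whenever its rank is
greater than $30k$, or equivalently $p>30k^2$. The bounds published so far require $p$ to be
at least cubic in~$k$. The proof recovers the field of order $p$ from the $p$-adic
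adjacency algebra of the scheme.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Burnside, a transitive group of prime degree $p$ is either $2$-transitive
or permutation isomorphic to a subgroup of $\AGL(1,p)$. Therefore a schurian association
scheme of degree $p$ is {\it cyclotomic}: it is isomorphic to a scheme $\cyc(K,\FF_p)$,
$K\le\FF_p^\times$, with basis relations
$$
\{(\alpha,\beta):\ \beta-\alpha\in cK\},\qquad c\in\FF_p
$$
(the background we need is collected in Section~\ref{s:back}). It is an old problem to
decide how much of this remains true when no group is given. In rank~$3$ there are
non-schurian schemes of prime degree, for example on $19$ points. In rank at least~$4$ none
seems to be known.

Hanaki and Uno \cite{HU} proved that a scheme of prime degree is commutative and that all
its non-principal valencies and multiplicities are equal to the same number~$k$, the
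{\it valency} of the scheme. In other words, the scheme is pseudocyclic. They also showed
that it has the character table of a cyclotomic scheme, provided that its splitting field
is abelian.\medskip

Muzychuk and Ponomarenko \cite{MP} proved that a pseudocyclic scheme of valency $k>1$ and
rank at least $4(k-1)k^3$ is a separable Frobenius scheme. So in prime degree it is
cyclotomic. Chen and Ponomarenko \cite[Corollary~1.5]{CP17} obtained schurity for
$p>1+6k(k-1)^2$; further results of this kind can be found in \cite{HKP,Po}. These proofs
rest on a combinatorial form of the Desargues theorem. They need the degree to be at least
cubic in the valency, much as the geometric theorem needs a third dimension. On the other
hand, the obstruction pointed out in~\cite{MP}, the scheme of a non-Desarguesian affine
plane, has rank only $k+2$. Our main result shows that for prime degrees a rank of this
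order is already sufficient.

\begin{theorem}\label{t:main}
Any scheme of prime degree $p$, valency $k$ and rank greater than $30k$ is isomorphic to
$\cyc(K,\FF_p)$, where $K$ is the subgroup of order $k$ in $\FF_p^\times$.
\end{theorem}

The rank equals $1+(p-1)/k$, so the hypothesis means that $p>30k^2$. Thus the schemes of
degree $p$ are now classified for all valencies up to a constant multiple of $\sqrt p$.
Nothing is assumed about the intersection numbers or the splitting field. In particular, in
this range the proviso of Hanaki and Uno always holds.

\begin{corollary}
The splitting field of a scheme of prime degree $p$ and valency $k<\sqrt{p/30}$ is contained
in the $p$th cyclotomic field.\qed
\end{corollary}

Our second result concerns the characterization of a scheme by its intersection numbers.
Its analog for the fields of order $q^2$ fails already when the valency is $q-1$ and there
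is a non-Desarguesian plane of order~$q$.

\begin{theorem}\label{t:sep}
Any scheme of prime degree, valency $k$ and rank greater than $30k$ is separable.
\end{theorem}

We do not settle the problem for all ranks greater than~$3$, and the method says nothing
about composite degrees (see Subsection~\ref{ss:lim}).\medskip

The proof makes no use of Desargues configurations. In Section~\ref{s:padic} we find a basis
$b_0,\dots,b_d$ of the $p$-adic adjacency algebra, where $d=(p-1)/k$. In a cyclotomic scheme
one can choose it so that $b_i(\alpha,\beta)$ is proportional to $(\beta-\alpha)^{ik}$
modulo~$p$. The key observation is made in Section~\ref{s:triple}: in any scheme of prime
degree, the vanishing of Krein parameters forces the $b_i$ to multiply like polynomials of
degree~$i$, up to an error of at most $k$ in the degree (Theorem~\ref{t:triple}). In
Section~\ref{s:curve} we show that a polynomial with sparse support on a grid of roots of
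unity is supported on one specific rational curve (Theorem~\ref{t:curve}). This is used in
Section~\ref{s:poly} to remove the error inside the adjacency algebra, and in
Section~\ref{s:coord} to introduce coordinates and prove the main theorems.
Section~\ref{s:misc} contains an application to graphs and concluding remarks.

Several ingredients have predecessors. Lemma~\ref{l:abs} is the absolute bound \cite{Ne}
combined with the description of vanishing Krein parameters in \cite{CGS}. Modular ranks in
primitive schemes were studied in \cite{HP}, and polynomials over $\FF_p$ were used to prove
the Burnside theorem in \cite{DKM}. The passage to a leading form in Theorem~\ref{t:triple}
resembles the proof of the Chebotarev theorem on roots of unity in \cite{Ta}. The degree
estimate in Theorem~\ref{t:curve} follows an idea of Polishchuk and Spielman \cite{PS}, and
Lemma~\ref{l:mason} is in the spirit of the Stepanov method, cf.~\cite{CZ}.\medskip

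{\bf Notation.} We write $\ZZ_p$ for the ring of $p$-adic integers, $\FF$ for the algebraic
closure of $\FF_p$, and $\mu_m$ for the subgroup of order $m$ in $\FF_p^\times$. This
subgroup is identified with the group of $m$th roots of unity in $\ZZ_p$. The identity and
all one matrices are $I$ and $J$, and $\circ$ is the Hadamard product. The degree of a
polynomial is its total degree. The reduction modulo $p$ of a matrix or a number is denoted
by the same letter.

\section{The $p$-adic adjacency algebra}\label{s:padic}

In Sections \ref{s:padic}--\ref{s:coord}, $(\Omega,S)$ is a scheme of prime degree $p$,
valency $k$ and rank $d+1\ge3$. Thus $p=dk+1$. The discriminant computation in the following
proof goes back to~\cite{HU}.

\begin{theorem}\label{t:theta}
The algebra $L=\QQ_pS/\QQ_pJ$ is a field of degree $d$ over $\QQ_p$. It has a prime element
$\pi$ such that $\pi^d=up$ for some $u\in\ZZ_p^\times$. Moreover, $\pi$ is the image of a
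matrix $\theta\in\ZZ_pS$ with the following properties:
\begin{enumerate}
\item $\theta J=0$ and $\theta^d=u(pI-J)$,
\item $I,\theta,\dots,\theta^d$ is a $\ZZ_p$-basis of $\ZZ_pS$,
\item $\theta^T=\eps\theta$, where $\eps=\pm1$ and $\eps^d=1$.
\end{enumerate}
\end{theorem}

\begin{proof}
The algebra $L$ is a product of fields. The ring $O=\ZZ_pS/\ZZ_pJ$ is an order in it, with
basis consisting of the images $\eta_s$ of the matrices $A(s)$, $s\in S^\#$. Let $\Tr$ be the
trace of $L$ over $\QQ_p$ and $\chi_0$ the principal character. By Theorem~\ref{t:HU},
\begin{equation}\label{e:tr}
\tr(M)=\chi_0(M)+k\Tr(M+\QQ_pJ),\qquad M\in\QQ_pS.
\end{equation}
Therefore $\Tr(\eta_s\eta_{t^*})=p\,\delta_{st}-k$, and the discriminant of $O$ equals
$\pm p^{d-1}(p-dk)=\pm p^{d-1}$.

Let $\mathfrak m$ be the set of all $\sum_s c_s\eta_s\in O$ with $\sum_sc_s\in p\ZZ_p$.
Since $1=-\sum_s\eta_s$, we have $O=\ZZ_p+\mathfrak m$. If $\xi\in\mathfrak m$, then
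$\Tr(\xi O)\subset p\ZZ_p$, and so $\Tr(\xi^j)\in p\ZZ_p$ for all $j\ge1$. As $d<p$, the
Newton identities show that the characteristic polynomial of $\xi$ is $T^d$ modulo~$p$.
Hence $\mathfrak m$ lies in the radical of the maximal order $\widetilde O$ of~$L$. If $p^f$
is the index of this radical, then
$$
|\widetilde O:O|\ge p^{f-1}.
$$
On the other hand, all factors of $L$ are tamely ramified because $d<p$. So the
discriminant of $\widetilde O$ has valuation $d-f$, whence $|\widetilde O:O|^2=p^{f-1}$.
Thus $f=1$ and $O=\widetilde O$. It follows that $L$ is a totally and tamely ramified field,
and $O=\ZZ_p[\pi]$ with $\pi^d=up$ (Subsection~\ref{ss:local}).

Let $\theta\in\ZZ_pS$ be a preimage of $\pi$. The diagonal of $\theta$ is constant and
$\Tr(\pi)=0$, so $\chi_0(\theta)\in p\ZZ_p$ by~\eqref{e:tr}. After subtracting a multiple of
$J$ we may assume that $\chi_0(\theta)=0$, i.e. $\theta J=0$. The matrices $\theta^d$ and
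$u(pI-J)$ have the same image in $L$ and are both annihilated by $J$. This proves~(1).
Since $I,\theta,\dots,\theta^{d-1},J$ is a basis of $\ZZ_pS$, we also get~(2). Finally,
transposition induces an automorphism of $L$ of order at most~$2$. It takes $\pi$ to
$\eps\pi$ with $\eps\in\mu_d$ and $\eps^2=1$, and (3) follows.
\end{proof}

Set $b_i=\theta^{d-i}$ for $0\le i\le d$. The non-principal characters of $LS$ take $\theta$
to the elements $x\pi$, $x\in\mu_d$. The corresponding primitive idempotents are
\begin{equation}\label{e:E}
E_x=\frac1d\sum_{i=1}^d(x\pi)^{-i}\theta^i=\frac1{d\pi^d}\sum_{i=0}^{d-1}(x\pi)^ib_i,
\qquad x\in\mu_d.
\end{equation}
The trace of $b_1$ equals $k\sum_x(x\pi)^{d-1}=0$, so the diagonal of $b_1$ is zero.

Denote by $B_i$ the subspace of $\FF_pS$ spanned by $b_0,\dots,b_i$, and set $B_{-1}=0$.
Then $\dim B_i=i+1$ and $B_0=\FF_pJ$. We regard the elements of $\FF_pS$ also as functions
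on $S$, and put
$$
\langle f,g\rangle=\sum_{s\in S}n_sf(s)g(s)=\sum_{\delta\in\Omega}f(\alpha,\delta)g(\alpha,\delta),
$$
where $\alpha\in\Omega$ is arbitrary.

\begin{lemma}\label{l:orth}
Given $\alpha,\beta\in\Omega$, the following holds in $\FF_p$:
$$
\sum_{\delta\in\Omega}b_i(\alpha,\delta)b_j(\beta,\delta)=
\begin{cases}0,& i+j<d,\\ -u\eps^j,& i+j=d.\end{cases}
$$
In particular, the form $\langle\,,\rangle$ is non-degenerate and $B_i^\perp=B_{d-1-i}$.
\end{lemma}

\begin{proof}
The sum is an entry of the matrix $b_ib_j^T=\eps^j\theta^{2d-i-j}$. Modulo $p$ we have
$\theta^d=-uJ$ and $\theta^{d+1}=0$.
\end{proof}

\section{Triple sums}\label{s:triple}

Fix points $\alpha,\beta,\gamma\in\Omega$, not necessarily distinct. For $x,y,z\in\mu_d$ and
$0\le i,j,l<d$ set
$$
\tau(x,y,z)=\sum_{\delta\in\Omega}E_x(\alpha,\delta)E_y(\beta,\delta)E_z(\gamma,\delta),
\qquad
t_{ijl}=\sum_{\delta\in\Omega}b_i(\alpha,\delta)b_j(\beta,\delta)b_l(\gamma,\delta).
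$$

\begin{lemma}\label{l:abs}
If two of the arguments of $\tau$ are fixed, then $\tau(x,y,z)\ne0$ for at most $k$ values
of the third one.
\end{lemma}

\begin{proof}
By symmetry we may fix $x$ and $y$. The entries of the primitive idempotents are algebraic
numbers. After embedding the field generated by them into $\CC$, we may regard these
idempotents as Hermitian projections of rank $k$ in $\CC S$. Let $N$ be the matrix with rows
indexed by $\Omega\times\Omega$, columns indexed by $\Omega$, and entries
$$
N((\lambda,\nu),\delta)=E_x(\lambda,\delta)E_y(\nu,\delta).
$$
It is a submatrix of $E_x\otimes E_y$, and $N^*N=E_x\circ E_y$. So $N^*N$ belongs to $\CC S$
and has rank at most $k^2$. Hence $N^*NE\ne0$ for at most $k$ non-principal primitive
idempotents $E$, and $NE=0$ for all the others. It remains to note that $\tau(x,y,z)$ is an
entry of $NE_z^T$, and that transposition permutes the~$E_z$.
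\end{proof}

For a polynomial $P\in\FF[x,y]$ set
$$
\supp(P)=\{(x,y)\in\mu_d\times\mu_d:\ P(x,y)\ne0\}.
$$
The $3d$ lines $x=c$, $y=c$ and $x=cy$ with $c\in\mu_d$ are called {\it grid lines}. We say
that $P$ is {\it sparse} if $\supp(P)$ is non-empty and has at most $k$ points on each grid
line.

\begin{theorem}\label{t:triple}
Suppose that $t_{ijl}\notin p\ZZ_p$ for some $i,j,l$ with $i+j+l<d$. Let $D$ be the least
value of $i+j+l$ for which this happens, and set
$$
T(x,y,z)=\sum_{i+j+l=D}t_{ijl}\,x^iy^jz^l\ \in\FF_p[x,y,z].
$$
Then the polynomial $T(x,y,c)$ is sparse for any $c\in\mu_d$, and $D\ge d-k$. Thus in any
case
\begin{equation}\label{e:approx}
t_{ijl}\in p\ZZ_p\quad\text{whenever}\quad i+j+l<d-k.
\end{equation}
\end{theorem}

\begin{proof}
From \eqref{e:E} it follows that
$$
(d\pi^d)^3\,\tau(x,y,z)=\sum_{i,j,l=0}^{d-1}\pi^{i+j+l}\,t_{ijl}\,x^iy^jz^l.
$$
The terms with $i+j+l>D$ are divisible by $\pi^{D+1}$. So are the terms with $i+j+l<D$,
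because they are divisible by $p$ and $D<d$. Dividing by $\pi^D$ and reducing modulo $\pi$,
we see that $T(x,y,z)\ne0$ implies $\tau(x,y,z)\ne0$. Therefore the conclusion of
Lemma~\ref{l:abs} holds for $T$.

This gives the required bound for $T(x,y,c)$ on the lines $x=c'$ and $y=c'$. It also gives
the bound on the lines $x=c'y$, because $T(c'y,y,c)=y^DT(c',1,c/y)$. The polynomial
$T(x,y,c)$ is nonzero and has degree less than $d$, so its support is non-empty. Its
restriction to a line $y=c'$ meeting the support is a nonzero polynomial of degree at most
$D$. Hence this line contains at least $d-D$ points of the support, and $d-D\le k$.
\end{proof}

\section{Sparse polynomials}\label{s:curve}

From now until the end of Section~\ref{s:coord} we assume that $d\ge30k$. The present
section uses only this inequality and the equality $p=dk+1$.

\subsection{A rational curve}
Define a polynomial $\Phi\in\FF_p[x,y]$ by the identity
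\begin{equation}\label{e:Phi}
\Phi(X^k,y)=\prod_{\zeta\in\mu_k}\bigl(y-(1-\zeta X)^k\bigr).
\end{equation}
This makes sense because the product is invariant under the substitutions
$X\mapsto\zeta X$. The polynomial $\Phi$ has degree $k$ and is monic of degree $k$ in~$y$.
The lowest term of $\Phi(X^k,1)$ is $\pm k^kX^k$. Thus
\begin{equation}\label{e:Phi0}
\Phi(0,y)=(y-1)^k,\qquad \frac{\partial\Phi}{\partial x}(0,1)\ne0.
\end{equation}
The functions $x=X^k$ and $y=(1-X)^k$ satisfy the equation
$Xx^d+(1-X)y^d=X^p+(1-X)^p=1$. The next lemma is a converse to this remark.

\begin{lemma}\label{l:mason}
Let $\Psi\in\FF[x,y]$ be irreducible of degree $t<3k$, and let its degrees in $x$ and in $y$
be positive and at most $4k/3$. Suppose that the function field of the curve $\Psi=0$
contains an element $X$ such that
$$
Xx^d+(1-X)y^d=1,\qquad \deg X\le3kt.
$$
Then $\Psi$ is proportional to $\Phi(x/c_1,y/c_2)$ for some $c_1,c_2\in\mu_d$.
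\end{lemma}

\begin{proof}
We use the facts listed in Subsection~\ref{ss:curves}. The functions $x$ and $y$ are
non-constant, so $X\ne0,1$. Their degrees are at most $4k/3$, and at least one of these
degrees is at least $t/2$. Set $F=Xx^d$, so that $1-F=(1-X)y^d$. Then
\begin{equation}\label{e:degF}
12kt\le dt/2-3kt\le\deg F\le 4kd/3+9k^2<2p.
\end{equation}
A place where $F$ takes one of the values $0,1,\infty$ is a zero or pole of $x$ or $y$, or a
place where $X$ takes one of these values. There are at most $3t+9kt$ such places. If $F$
were not a $p$th power, then \eqref{e:mason} would give
$$
\deg F\le(t^2-3t)+3t+9kt<12kt,
$$
contrary to~\eqref{e:degF}. So $F=Z^p$, and $\deg Z=1$ by~\eqref{e:degF}. Thus the function
field is $\FF(Z)$, and
\begin{equation}\label{e:XZ}
Xx^d=Z^p,\qquad (1-X)y^d=(1-Z)^p.
\end{equation}

By \eqref{e:XZ}, a place where $X$ takes one of the values $0,1,\infty$ is a zero or pole of
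$x$ or $y$, or a place where $Z$ takes one of these values. There are at most $3t+3$ such
places. Since $\deg X<p$, the function $X$ is either constant or not a $p$th power. So
\eqref{e:mason} with $g=0$ gives $\deg X\le3t+1<d-1$. As $p=dk+1$, at any place we have
$$
\ord X-\ord Z=d\,(k\ord Z-\ord x).
$$
The absolute value of the left-hand side is less than $d$, so both sides are zero. Therefore
$X/Z$ and $x/Z^k$ are constants. In the same way, $(1-X)/(1-Z)$ and $y/(1-Z)^k$ are
constants. It follows that
$$
X=Z,\qquad x=c_1X^k,\qquad y=c_2(1-X)^k,
$$
and $c_1^d=c_2^d=1$ by~\eqref{e:XZ}. Thus $\Psi$ divides $\Phi(x/c_1,y/c_2)$. The degree of
$\Psi$ in $y$ equals $\deg x=k$, and $\Phi$ is monic of degree $k$ in~$y$. Hence the
quotient is a constant.
\end{proof}

\subsection{The support of a sparse polynomial}

\begin{theorem}\label{t:curve}
Let $P\in\FF[x,y]$ be a sparse polynomial of degree at most $d$, and let $\Psi$ be a nonzero
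polynomial of the least degree that vanishes on $\supp(P)$. Then $\Psi$ is proportional to
$\Phi(x/c_1,y/c_2)$ for some $c_1,c_2\in\mu_d$.
\end{theorem}

\begin{proof}
Set $m=\deg\Psi$. By minimality, $m(m+1)/2\le|\supp(P)|\le kd$. Hence $m\le\sqrt{2kd}$, and
in particular $m+k<d$. Also by minimality, $\Psi$ is square-free, and each of its
irreducible factors vanishes at a point of $\supp(P)$. Since $P\Psi$ vanishes on
$\mu_d\times\mu_d$, we have (Subsection~\ref{ss:grid})
\begin{equation}\label{e:null}
P\Psi=A\,(x^d-1)+B\,(y^d-1),\qquad \deg A,\ \deg B\le m.
\end{equation}

Let $\Psi'$ be an irreducible factor of $\Psi$, and set $Q=P\Psi/\Psi'$. The set $\supp(Q)$
is non-empty by minimality. It consists of points of $\supp(P)$ lying on the curve
$\Psi'=0$. We claim that this curve is not a grid line. Indeed, otherwise
$|\supp(Q)|\le k$, and there is a polynomial $R$ of degree less than $k$ that vanishes at
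all points of $\supp(Q)$ but one. Then $\sum_{x,y\in\mu_d}xy\,QR\ne0$. However,
$\deg(QR)\le d+m+k-2\le 2d-3$, which contradicts~\eqref{e:sum}.

It follows that $x$ and $y$ are non-constant on the curve $\Psi'=0$, and that $\Psi'$
divides none of $x^d-1$, $y^d-1$, $x^d-y^d$. Besides, $\Psi'$ does not divide both $A$
and~$B$, for otherwise $Q$ would vanish on $\mu_d\times\mu_d$. Now \eqref{e:null} shows that
$\Psi'$ divides none of $A$, $B$, $A+B$. In particular, $\Psi$ is coprime to $A$ and to $B$,
and the function $X=A/(A+B)$ on the curve $\Psi'=0$ satisfies
\begin{equation}\label{e:X}
Xx^d+(1-X)y^d=1,\qquad \deg X\le m\deg\Psi'.
\end{equation}

Let us estimate $m$. Denote by $n$ the larger of the degrees of $\Psi$ in $x$ and in~$y$. By
symmetry we may assume that it is the degree in~$y$. Then $\deg\Psi(c,y)=n$ for at least
$d-m$ elements $c\in\mu_d$. For any such $c$,
$$
P(c,y)\Psi(c,y)=B(c,y)(y^d-1),
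$$
and $P(c,y)$ vanishes at $d-k$ or more roots of $y^d-1$. So $\Psi(c,y)$ divides the product
of $B(c,y)$ and a nonzero polynomial of degree at most $k$. Therefore
$\gcd(\Psi(c,y),B(c,y))$ has degree at least $n-k$. By the Chinese remainder theorem and the
B\'ezout theorem,
\begin{equation}\label{e:PS}
(d-m)(n-k)\le\dim\FF[x,y]/(\Psi,B,x^d-1)\le\dim\FF[x,y]/(\Psi,B)\le m^2.
\end{equation}
Since $n\ge m/2$, this gives $q(m)\ge0$, where $q(v)=3v^2-(d+2k)v+2kd$. On the other hand,
$$
q(3k)=k(21k-d)<0,\qquad q(\sqrt{2kd})=8kd-(d+2k)\sqrt{2kd}<0,
$$
the latter because $(d+2k)^2>32kd$. The function $q$ is convex and $m\le\sqrt{2kd}$, so
$m<3k$. Then \eqref{e:PS} yields $n\le k+9k^2/(27k)=4k/3$.

By \eqref{e:X}, Lemma~\ref{l:mason} now applies to every irreducible factor of $\Psi$. So
each of them has the required form, and in particular has degree $k$ in~$y$. Since $n<2k$,
there is only one factor.
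\end{proof}

\section{Polynomiality modulo $p$}\label{s:poly}

In this section we remove the error term $k$ from \eqref{e:approx} in the case
$\alpha=\beta=\gamma$. In this case $t_{ijl}=\langle b_i\circ b_j,b_l\rangle$ modulo~$p$.

\begin{theorem}\label{t:poly}
$B_i\circ B_j\subset B_{i+j}$ whenever $i+j\le d$.
\end{theorem}

\begin{proof}
By Lemma~\ref{l:orth} it suffices to verify that $t_{ijl}=0$ in $\FF_p$ for $i+j+l<d$.
Suppose that this is not true. Let $D$ and $T$ be as in Theorem~\ref{t:triple}, and set
$\sigma=d-D\ge1$. For $i+j\le D$, the element $b_i\circ b_j$ is orthogonal to $B_{D-i-j-1}$.
So there are $\kappa_{i,j}\in\FF_p$ such that
\begin{equation}\label{e:kappa}
b_i\circ b_j\in\kappa_{i,j}\,b_{i+j+\sigma}+B_{i+j+\sigma-1},\qquad i+j\le D.
\end{equation}
By Lemma~\ref{l:orth} we have $t_{ijl}=-u\eps^l\kappa_{i,j}$ for $l=D-i-j$. Therefore the
polynomial
$$
P(x,y)=\sum_{i+j\le D}\kappa_{i,j}\,x^iy^j=-u^{-1}T(x,y,\eps)
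$$
is sparse. We put $\kappa_{i,j}=0$ for $i+j>D$.

By Theorem~\ref{t:curve}, the set $\supp(P)$ lies on the curve $\Psi=0$, where
$\Psi=\Phi(x/c_1,y/c)$ with $c_1,c\in\mu_d$. So $P\Psi=A\,(x^d-1)+B\,(y^d-1)$, where the
degrees of $A$ and $B$ are at most $k-\sigma$. Thus for $N=-A-B$ we have
\begin{equation}\label{e:rec}
P\Psi\equiv N\pmod{x^d,\,y^d},\qquad \deg N\le k-\sigma.
\end{equation}
Denote by $P_i$, $\Psi_i$, $N_i\in\FF[y]$ the coefficients of $x^i$ in $P$, $\Psi$, $N$.
By~\eqref{e:Phi0},
$$
\Psi_0=(y/c-1)^k,\qquad \Psi_1(c)\ne0,\qquad \deg\Psi_1<k.
$$

From now on, $i$ is the least index for which $P_i\ne0$, and $w=i+\sigma$. From
\eqref{e:rec} we get $P_i\Psi_0\equiv N_i\pmod{y^d}$. Since $\deg P_i<d$ and $\Psi_0(0)\ne0$,
it follows that $N_i\ne0$. Hence $i\le k-\sigma$, and so
$$
1\le w\le k.
$$
Comparing the coefficients of $x^i$ and $x^{i+1}$ in \eqref{e:rec}, we obtain the following
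congruences of power series in~$y$:
$$
P_i\equiv\frac{N_i}{\Psi_0},\qquad
P_{i+1}\equiv\frac{N_{i+1}}{\Psi_0}-\frac{N_i}{\Psi_0}\cdot\frac{\Psi_1}{\Psi_0}\pmod{y^d}.
$$
The right-hand sides are proper rational fractions whose only pole is $c$. For the first of
them the order of this pole is some $e$ with $1\le e\le k$. For the second it is exactly
$e+k$.

The coefficient of $y^j$ in $(1-y/c)^{-n}$ is $c^{-j}\binom{j+n-1}{n-1}$. For $n\le p$ the
binomial coefficient is a polynomial in $j$ of degree $n-1$. So the partial fraction
decomposition gives polynomials $g,h$ over $\FF$ such that
\begin{equation}\label{e:gh}
\kappa_{i,j}=c^{-j}g(j),\qquad \kappa_{i+1,j}=c^{-j}h(j),\qquad 0\le j<d,
\end{equation}
where $\deg g=e-1$ and $\deg h=e+k-1$.

Now we use the equality $b_i\circ(b_{i+1}\circ b_j)=b_{i+1}\circ(b_i\circ b_j)$. Computing
the coefficient of $b_{j+2w+1}$ on both sides by means of \eqref{e:kappa}, we find that
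$$
\kappa_{i+1,j}\,\kappa_{i,j+w+1}=\kappa_{i,j}\,\kappa_{i+1,j+w},\qquad 0\le j<d-2w.
$$
By \eqref{e:gh} this means that
\begin{equation}\label{e:comm}
c^{-1}h(j)\,g(j+w+1)=g(j)\,h(j+w)
\end{equation}
for at least $d-2k$ distinct elements $j\in\FF_p$. Both sides are polynomials in $j$ of
degree $2e+k-2<3k$. So \eqref{e:comm} is a polynomial identity. Its leading coefficients
show that $c=1$, and the next ones show that
$$
(e-1)(w+1)\equiv(e+k-1)w\pmod p.
$$
Thus $e-1\equiv kw\pmod p$. This is impossible, because $0\le e-1<k\le kw\le k^2<p$.
\end{proof}

\begin{corollary}\label{c:a}
There is $a\in\FF_pS$ such that $a^T=\pm a$, $a(1_\Omega)=0$, and $a$ maps $S^\#$
bijectively onto $\mu_d$. Moreover, for $0\le j\le d$ the space $B_j$ consists of the
functions $s\mapsto G(a(s))$, where $G$ is a polynomial over $\FF_p$ of degree at most~$j$.
\end{corollary}

\begin{proof}
The function $b_1\in\FF_pS$ is nonzero and vanishes at $1_\Omega$. Let $a$ be a scalar
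multiple of it that takes the value~$1$ at some relation. By Theorem~\ref{t:theta} we have
$a^T=\pm a$. By Theorem~\ref{t:poly} the $j$th Hadamard power of $a$ belongs to $B_j$, and
so it is orthogonal to $J$ for $j<d$. Thus
$$
\sum_{s\in S^\#}a(s)^j=0,\qquad 1\le j<d.
$$
By the Newton identities, $\prod_{s\in S^\#}(y-a(s))$ differs from $y^d$ by a constant.
Since $1$ is a root, this product equals $y^d-1$. Hence $a$ takes $d+1$ distinct values
on $S$, and its Hadamard powers with exponents $0,\dots,d$ are linearly independent. The
last statement follows by comparing dimensions.
\end{proof}

\section{Schurity and separability}\label{s:coord}

For $\alpha\in\Omega$ define a function $f_\alpha:\Omega\to\FF_p$ by
$f_\alpha(\delta)=a(\alpha,\delta)$. By Corollary~\ref{c:a}, Lemma~\ref{l:orth} and
\eqref{e:approx}, for all points $\alpha,\beta,\gamma$ we have
\begin{align}
\sum_{\delta\in\Omega}f_\alpha(\delta)^if_\beta(\delta)^j&=0,\qquad i+j<d,\label{e:two}\\
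\sum_{\delta\in\Omega}f_\alpha(\delta)^if_\beta(\delta)^jf_\gamma(\delta)^l&=0,\qquad i+j+l<d-k.\label{e:three}
\end{align}

\subsection{Two points}
The following lemma shows that the scheme has cyclotomic intersection numbers.

\begin{lemma}\label{l:two}
Given distinct $\alpha,\beta\in\Omega$, there are $c_1\in\mu_d$ and a bijection
$X:\Omega\to\FF_p$ such that
$$
f_\alpha=c_1X^k,\qquad f_\beta=c_2(1-X)^k,
$$
where $c_2=a(\beta,\alpha)$. In particular, $\Phi(f_\alpha/c_1,f_\beta/c_2)=0$ on $\Omega$.
\end{lemma}

\begin{proof}
For $1\le j\le k$ consider the function
$s\mapsto n_s^{-1}\sum_{\delta\in\alpha s}f_\beta(\delta)^j$ on $S$. By \eqref{e:two} it is
orthogonal to $B_{d-1-j}$. So it belongs to $B_j$, and equals $G_j(a(s))$ for a polynomial
$G_j$ of degree at most~$j$. Let $\Psi(x,y)$ be the monic polynomial of degree $k$ in $y$
whose roots have the power sums $kG_1(x),\dots,kG_k(x)$. By the Newton identities,
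$\Psi\in\FF_p[x,y]$ and $\deg\Psi=k$. Moreover,
\begin{equation}\label{e:Psi}
\Psi(0,y)=(y-a(\beta,\alpha))^k,\qquad
\Psi(a(s),y)=\prod_{\delta\in\alpha s}(y-f_\beta(\delta)),\quad s\in S^\#.
\end{equation}

Next, set
$$
P(x,y)=\sum_{i,j=1}^d\Bigl(\sum_{\delta\in\Omega}f_\alpha(\delta)^if_\beta(\delta)^j\Bigr)x^{d-i}y^{d-j}.
$$
Then $\deg P\le d$ by \eqref{e:two}. For $x,y\in\mu_d$, the value $P(x,y)$ is $d^2$ times the
number of points $\delta$ with $f_\alpha(\delta)=x$ and $f_\beta(\delta)=y$. This number is
at most $k<p$. Hence
$$
\supp(P)=\{(f_\alpha(\delta),f_\beta(\delta)):\ \delta\ne\alpha,\beta\}.
$$
This set has at most $k$ points on each line $x=c$ or $y=c$. By \eqref{e:Psi} it lies on the
curve $\Psi=0$, and $\Psi(0,0)\ne0$. So it also has at most $k$ points on each line $x=cy$.
Thus $P$ is sparse.

By Theorem~\ref{t:curve}, the least degree of a nonzero polynomial vanishing on $\supp(P)$
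is $k$. Applying the same theorem to $\Psi$, we obtain $\Psi=c_2^k\,\Phi(x/c_1,y/c_2)$ with
$c_1,c_2\in\mu_d$. Putting $x=0$ gives $c_2=a(\beta,\alpha)$. For $s\in S^\#$ the equation
$c_1X^k=a(s)$ has exactly $k$ roots in $\FF_p$. By \eqref{e:Phi} and \eqref{e:Psi}, the
points $\delta\in\alpha s$ can be matched with these roots in such a way that
$f_\beta(\delta)=c_2(1-X)^k$. Together with $X(\alpha)=0$, these matchings form the
required bijection.
\end{proof}

\subsection{A third point}
Fix distinct points $\alpha,\beta$, and identify $\Omega$ with $\FF_p$ by means of the
bijection $X$ from Lemma~\ref{l:two}. Set
$$
C(X)=\prod_{\eta\in\mu_k,\ \eta\ne1}\bigl((1-X)^k-(1-\eta X)^k\bigr).
$$
The factor corresponding to $\eta$ is the product of the polynomials
$(1-X)-\zeta(1-\eta X)$, $\zeta\in\mu_k$. These are nonzero and pairwise non-proportional.
So $C$ is a nonzero polynomial of degree less than $k^2$, and each of its roots has
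multiplicity less than~$k$. Denote by $\Delta$ the set of all points of $\Omega$ that are
not roots of $C$. Then $|\Delta|>p-k^2>3k^2$.

\begin{lemma}\label{l:three}
For any $\gamma\in\Omega$ there are $e_\gamma\in\FF_p^\times$ and $\xi_\gamma\in\FF_p$ such
that $f_\gamma=e_\gamma(X-\xi_\gamma)^k$ on $\Delta$.
\end{lemma}

\begin{proof}
We may assume that $\gamma\ne\alpha$. For $n\ge0$ define a polynomial $H_n$ by
$$
H_n(X^k,y)=\sum_{\zeta\in\mu_k}(\zeta X)^n\prod_{\eta\in\mu_k,\ \eta\ne\zeta}\bigl(y-(1-\eta X)^k\bigr)
$$
(this is Euler's classical description of a conductor). Then $\deg H_n\le k-1+n/k$ and
$H_n(X^k,(1-X)^k)=X^nC(X)$. Hence $X^nC(X)$ is a polynomial in $f_\alpha$ and $f_\beta$ of
degree at most $k-1+n/k$. For $1\le l\le k$ we conclude from \eqref{e:three} that
$$
\sum_{X\in\FF_p}X^nC(X)f_\gamma(X)^l=0,\qquad 0\le n<k(d-2k+1-l).
$$
Let $\rho_l$ be the polynomial of degree less than $p$ that represents the function
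$Cf_\gamma^l$ on~$\FF_p$. The above sum is minus the coefficient of $X^{p-1-n}$ in $\rho_l$.
So
$$
\deg\rho_l\le k(2k-1+l)<3k^2,\qquad 1\le l\le k.
$$

For $l<k$ the polynomials $\rho_1\rho_l$ and $C\rho_{l+1}$ represent the same function and
have degree less than $6k^2<p$. Therefore they are equal, and by induction
$$
\rho_1^k=C^{k-1}\rho_k.
$$
At a root of $C$ of multiplicity $\nu<k$, the multiplicity of $\rho_1$ is thus at least
$\nu-\nu/k>\nu-1$. It follows that $\rho=\rho_1/C$ is a polynomial. It coincides with
$f_\gamma$ on $\Delta$, and $\deg\rho<3k$ because $C\rho^k=\rho_k$.

By Lemma~\ref{l:two} applied to the points $\alpha$ and $\gamma$, we have
$\Phi(f_\alpha/c_1',f_\gamma/c_2')=0$ for some $c_1',c_2'\in\mu_d$. Choose
$\lambda\in\FF_p^\times$ with $\lambda^k=c_1/c_1'$. Then the polynomial
$$
\Phi\bigl((\lambda X)^k,\rho(X)/c_2'\bigr)=
\prod_{\zeta\in\mu_k}\bigl(\rho(X)/c_2'-(1-\zeta\lambda X)^k\bigr)
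$$
vanishes on $\Delta$ and has degree less than $3k^2$. So one of its factors is the zero
polynomial, as required.
\end{proof}

\subsection{Proof of Theorem~\ref{t:main}}
Let $\gamma$ and $\delta$ be distinct points. By Lemma~\ref{l:two}, for some $c\in\mu_d$ we
have $\Phi(f_\gamma/c,\,f_\delta/a(\delta,\gamma))=0$ on $\Omega$. By Lemma~\ref{l:three},
the polynomial
$$
\Phi\Bigl(\frac{e_\gamma(X-\xi_\gamma)^k}{c},\ \frac{e_\delta(X-\xi_\delta)^k}{a(\delta,\gamma)}\Bigr)
$$
vanishes on $\Delta$. Its degree is at most $k^2$, so it is zero. Substituting
$X=\xi_\gamma$ and using \eqref{e:Phi0}, we obtain
\begin{equation}\label{e:final}
a(\delta,\gamma)=e_\delta(\xi_\gamma-\xi_\delta)^k.
\end{equation}
The left-hand side is nonzero. Hence $\gamma\mapsto\xi_\gamma$ is a bijection from $\Omega$
onto~$\FF_p$.

Since $a^T=\pm a$, formula \eqref{e:final} shows that $e_\delta=\pm e_\gamma$, with the same
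sign for all pairs of distinct points. Considering three points, we see that this sign is
plus. So $e_\delta$ does not depend on $\delta$. By Corollary~\ref{c:a}, two pairs of points
belong to the same basis relation if and only if $a$ takes the same value on them. By
\eqref{e:final}, this holds if and only if the corresponding differences
$\xi_\gamma-\xi_\delta$ have the same $k$th power. Thus $\gamma\mapsto\xi_\gamma$ is an
isomorphism from $(\Omega,S)$ onto $\cyc(\mu_k,\FF_p)$.\qed

\subsection{Proof of Theorem~\ref{t:sep}}
Algebraically isomorphic schemes have the same degree, valency and rank. So by
Theorem~\ref{t:main} it suffices to verify that every algebraic isomorphism from
$\cyc(\mu_k,\FF_p)$ to itself is induced by an isomorphism. These algebraic isomorphisms
permute the basis $\{\eta_s\}$ of the field $L$ from Theorem~\ref{t:theta}, and so they act
faithfully as automorphisms of $L$ over~$\QQ_p$. Hence there are at most $d$ of them. The
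multiplications by the elements of $\FF_p^\times$ already induce $d$ distinct ones.\qed

\section{Miscellaneous}\label{s:misc}

\subsection{Graphs of prime order}
The coherent closure of a graph is the coherent configuration produced from it by the
$2$-dimensional Weisfeiler--Leman algorithm. It is homogeneous exactly when the algorithm
gives all vertices the same color. The Weisfeiler--Leman dimension of a graph is at most $2$
if and only if its coherent closure is separable~\cite{FKV}.

\begin{corollary}
Let $\Gamma$ be a regular graph of prime order $p$ and valency $v$, where
$0<v<\sqrt{p/30}$. If the coherent closure of $\Gamma$ is homogeneous, then $\Gamma$ is a
circulant graph, and its Weisfeiler--Leman dimension is at most~$2$.
\end{corollary}

\begin{proof}
The closure is a scheme of degree $p$, and the arc set of $\Gamma$ is a union of its basis
relations. So the valency of this scheme is at most $v$, and Theorems~\ref{t:main}
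and~\ref{t:sep} apply.
\end{proof}

\subsection{The limits of the method}\label{ss:lim}
The constant $30$ comes from Section~\ref{s:curve}, and we did not try to optimize it. The
linear order of the bound, however, is inherent in the argument: for $d\le k$
Lemma~\ref{l:abs} gives no information. Whether a non-cyclotomic scheme of prime degree and
rank at least $4$ exists remains open; by Theorem~\ref{t:main}, its valency would be at
least $\sqrt{p/30}$. The primality of the degree is used already in Theorem~\ref{t:theta},
and we do not know whether a linear bound holds for all pseudocyclic schemes.

\section{Schemes, local fields and curves}\label{s:back}

\subsection{Schemes}
We follow \cite{CP19,MP}. Let $\Omega$ be a finite set and $S$ a partition of
$\Omega\times\Omega$. Put $\alpha s=\{\beta:(\alpha,\beta)\in s\}$ and
$s^*=\{(\beta,\alpha):(\alpha,\beta)\in s\}$. The pair $(\Omega,S)$ is a {\it scheme} if $S$
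contains the diagonal $1_\Omega$ and is closed under $*$, and for all $r,s,t\in S$ the
{\it intersection number} $|\alpha r\cap\beta s^*|$ is the same for all
$(\alpha,\beta)\in t$. Its {\it degree} is $|\Omega|$ and its {\it rank} is $|S|$. The
{\it valency} of $s\in S$ is $n_s=|\alpha s|$, and $S^\#=S\setminus\{1_\Omega\}$.

A scheme is {\it schurian} if $S$ is the set of orbits of a permutation group acting on
pairs. An {\it algebraic isomorphism} of two schemes is a bijection between their sets of
basis relations that preserves the intersection numbers. A scheme is {\it separable} if
each algebraic isomorphism from it to any scheme is induced by a bijection of the point
sets.

\subsection{Adjacency algebra}
For a commutative ring $R$, the adjacency matrices $A(s)$, $s\in S$, form a basis of an
$R$-algebra $RS$. It is closed under transposition and the Hadamard product, and it is
semisimple if $R$ is a field of characteristic zero. The principal character takes $A(s)$ to
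$n_s$. If $\CC S$ is commutative, then its primitive idempotents are Hermitian, and their
ranks are the multiplicities of its characters.

\begin{theorem}[Hanaki--Uno \cite{HU}]\label{t:HU}
Let $(\Omega,S)$ be a scheme of prime degree $p$ and rank $d+1$. Then $\CC S$ is
commutative. All valencies $n_s$, $s\in S^\#$, and the multiplicities of all non-principal
irreducible characters are equal to $(p-1)/d$.
\end{theorem}

\subsection{Local fields}\label{ss:local}
Consider an extension of $\QQ_p$ with residue degree $f$ and ramification index $e$ coprime
to~$p$. Its discriminant has valuation $f(e-1)$. If $f=1$, then its ring of integers is
$\ZZ_p[\pi]$, where $\pi$ is a prime element such that $\pi^e/p\in\ZZ_p^\times$. See
\cite[Chapters~II, III]{La}.

\subsection{Polynomials on a grid}\label{ss:grid}
A polynomial $Q\in\FF[x,y]$ vanishing on $\mu_d\times\mu_d$ can be written as
$A\,(x^d-1)+B\,(y^d-1)$ with $\deg A,\deg B\le\deg Q-d$ \cite[Theorem~1.1]{Al}. The sum of
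$x^iy^j$ over $\mu_d\times\mu_d$ is zero unless $d$ divides both $i$ and $j$. Therefore
\begin{equation}\label{e:sum}
\sum_{x,y\in\mu_d}xy\,Q(x,y)=0\quad\text{whenever}\quad\deg Q\le2d-3.
\end{equation}

\subsection{Curves}\label{ss:curves}
We refer to \cite{Fu,St}. If $\Psi,B\in\FF[x,y]$ are coprime, then
$\dim\FF[x,y]/(\Psi,B)\le\deg\Psi\deg B$ (the B\'ezout theorem).

Let $\Psi$ be irreducible of degree $t$, with positive degrees in both $x$ and~$y$. The
genus $g$ of the function field of the curve $\Psi=0$ satisfies $2g-2\le t^2-3t$. The degree
of a function is the number of its poles counted with multiplicities. The degree of $x$
equals the degree of $\Psi$ in $y$, and vice versa. A ratio of two polynomials of degree at
most $m$ has degree at most $mt$. Each of $x$ and $y$ has at most $t$ zeros, and their poles
are among the at most $t$ places at infinity.

A function $F$ which is not a $p$th power defines a separable covering of the projective
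line. So the Hurwitz formula gives the Mason--Stothers inequality \cite{Ma}:
\begin{equation}\label{e:mason}
\deg F\le2g-2+|F^{-1}(\{0,1,\infty\})|,
\end{equation}
where the places are counted without multiplicities.

\end{document}
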